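\documentclass[letterpaper,10pt,conference]{ieeeconf}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{\LARGE\bf The Exact Gain Region of a Velocity-aided Attitude Observer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first observer of Hua, Martin and Hamel for attitude estimation from inertial, magnetic and body-frame velocity measurements is known to be almost globally asymptotically stable when its gains satisfy an inequality. We remove this inequality and find all the real gains for which the property holds. They are exactly the gains that give local asymptotic stability, and they include all positive gains. We also show that this equivalence breaks down when the two horizontal axes have different gains: a stable periodic error can then coexist with a Hurwitz linearization.
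\end{abstract}

\section{Introduction}

When a vehicle accelerates, its accelerometer no longer points along gravity. A measurement of the linear velocity in the body-fixed frame restores the missing information. Bonnabel, Martin and Rouchon \cite{BMR} proposed an invariant observer for this setting, whose error dynamics do not depend on the motion. They proved local convergence. Their simulations suggested a very large domain of attraction, but they did not study the global behavior.

Hua, Martin and Hamel \cite{HMH,HMH16} singled out an instance of this observer, their \emph{Observer 1}, with four constant gains $k_1^v,k_2^v,k_1^r,k_2^r$ and with roll and pitch estimates independent of the magnetometer. Theorem 1 of \cite{HMH} gives almost global asymptotic stability for positive gains such that
\begin{equation}\label{old1}
gk_1^r\le k_1^vk_2^v,
\end{equation}
where $g$ is the gravity constant. This forces the poles of the linearized error to be real. Benallegue et al.\ \cite{BBC}, \cite[Sec.~3.3]{BBCC} proved the corresponding result for the gravity direction when
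\begin{equation}\label{old2}
k_2^v=0,\qquad gk_1^r\le (k_1^v)^2 .
\end{equation}
To our knowledge, gain conditions have so far been avoided only by changing the observer. One can add a quadratic innovation term (Observer 2 of \cite{HMH}), let the estimate leave the rotation group \cite{MSHH}, or use an auxiliary unconstrained estimate of gravity \cite{BBCC,WT}. Other almost global designs rely on different sensors, such as inertial-frame velocity \cite{vGHM} or a Pitot tube \cite{TBH}.

In this paper Observer 1 is left unchanged. Theorem~\ref{th:main} shows that it is almost globally asymptotically stable \emph{if and only if}
\begin{equation}\label{new}
k_1^v>0,\quad k_1^r>0,\quad k_2^r>0,\quad k_1^v+k_2^v\ge0 .
\end{equation}
Thus $k_2^v$ may be negative, and even the boundary case $k_1^v+k_2^v=0$, whose linearization is undamped, is included. One implicitly defined Lyapunov function covers the whole range. Theorem~\ref{th:cycle} shows that the passage from local to almost global stability fails for the more general observer of \cite{BMR}.

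\section{Preliminary Material}

\subsection{Notation}
\noindent$\bullet$ $\{e_1,e_2,e_3\}$ is the canonical basis of $\mathbb R^3$, $y_\times z=y\times z$, and $\pi_y=I-yy^T$ for $y\in S^2$. The rotation of angle $\psi$ about $e_3$ is $Q_\psi$. For real $z$, $z_+=\max(z,0)$.\\
$\bullet$ $R\in\mathrm{SO}(3)$ is the attitude of the body-fixed frame relative to the inertial frame. The linear velocity $v$, the angular velocity $\omega$ and the gravity direction $\gamma=R^Te_3$ are expressed in the body-fixed frame.\\
$\bullet$ A solution is \emph{entire} if it is defined on $\mathbb R$. A set is \emph{invariant} if it is a union of entire orbits. An equilibrium is \emph{almost globally asymptotically stable} if it is asymptotically stable and the complement of its basin has measure zero.

\subsection{System Equations and Measurements}
The model is that of \cite{BMR,HMH}:
\begin{equation}\label{sys}
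\dot v=v\times\omega+a_{\mathcal B}+gR^Te_3,\qquad \dot R=R\omega_\times .
\end{equation}
The measurements, assumed continuous in time, are $v$, $\omega$, the specific acceleration $a_{\mathcal B}$ and the magnetic field $m_{\mathcal B}=R^Tm$. The constant vector $m$ is not collinear with $e_3$. We choose the inertial frame and the unit so that
\[
m=(m_1,0,m_3)^T,\qquad m_1>0,\qquad |m|=1 .
\]
For Observer 1 this loses no generality, since its equations are unchanged by a rotation of the inertial frame about $e_3$.

\section{Observer Analysis}

\subsection{The Invariant Observer}
Set $\tilde v=v-\hat v$, $\hat\gamma=\hat R^Te_3$ and $\hat m_{\mathcal B}=\hat R^Tm$. Observer 1 is
\begin{equation}\label{obs}
\left\{\begin{aligned}
\dot{\hat v}&=\hat v\times\omega+a_{\mathcal B}+g\hat\gamma+\sigma_v\\
\dot{\hat R}&=\hat R(\omega+\sigma_R)_\times
\end{aligned}\right.
\end{equation}
with
\begin{equation}\label{innov}
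\left\{\begin{aligned}
\sigma_v&=k_1^v\tilde v+k_2^v\pi_{\hat\gamma}\tilde v\\
\sigma_R&=k_1^r\,\tilde v\times\hat\gamma+k_2^r\big((m_{\mathcal B}\times\hat m_{\mathcal B})^T\hat\gamma\big)\hat\gamma .
\end{aligned}\right.
\end{equation}
Here the four gains are arbitrary real numbers. As in \cite[Lemmas 1--3]{HMH}, the errors $\bar v=R\tilde v$, $\bar R=R\hat R^T$ and $\bar\gamma=\bar Re_3$ satisfy
\begin{equation}\label{err}
\left\{\begin{aligned}
\dot{\bar v}&=g(e_3-\bar\gamma)-k_1^v\bar v-k_2^v\pi_{\bar\gamma}\bar v\\
\dot{\bar R}&=-\big(k_1^r\,\bar v\times\bar\gamma+k_2^r((m\times\bar Rm)^T\bar\gamma)\bar\gamma\big)_\times\bar R .
\end{aligned}\right.
\end{equation}
In particular $\dot{\bar\gamma}=k_1^r\pi_{\bar\gamma}\bar v$. The pair $(\bar v,\bar\gamma)$ therefore obeys a closed system, which does not involve the magnetometer.

\subsection{Convergence of the Gravity Direction Estimate}
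In this subsection $k_1^v>0$, $k_1^r>0$ and $k_1^v+k_2^v\ge0$. Put
\[
\varpi=\sqrt{gk_1^r},\quad \alpha=\frac{k_1^v}{\varpi}>0,\quad \beta=\frac{k_1^v+k_2^v}{\varpi}\ge0,
\]
and $x=k_1^r\bar v/\varpi$. A prime denotes differentiation with respect to $\tau=\varpi t$. Split $x=u\bar\gamma+w$, with $u=x^T\bar\gamma$ and $w=\pi_{\bar\gamma}x$. The closed system on $\mathbb R^3\times S^2$ becomes
\begin{equation}\label{tilt}
x'=e_3-\bar\gamma-\alpha u\bar\gamma-\beta w,\qquad \bar\gamma'=w .
\end{equation}
We use the scalars
\begin{gather*}
h=e_3^T\bar\gamma,\qquad p=1-h,\qquad c=1+h,\\
s=e_3^Tw,\qquad K=|w|^2,\qquad U=\alpha u .
\end{gather*}
Note that $p,c\ge0$, $p+c=2$ and $pc\le1$. Since $s=(\pi_{\bar\gamma}e_3)^Tw$, we have $s^2\le Kpc\le K$. Young's inequality then gives
\begin{equation}\label{young}
zs+\lambda cz^2\ge-\frac{Kp}{4\lambda}\qquad(z\in\mathbb R,\ \lambda>0).
\end{equation}
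From \eqref{tilt}, $h'=s$ and
\begin{align}
u'&=K-p-U,\label{du}\\
w'&=e_3-(h+K)\bar\gamma-(u+\beta)w,\label{dw}\\
s'&=pc-hK-(u+\beta)s.\label{ds}
\end{align}
Hence $\bar\gamma$ is a spherical pendulum with damping coefficient $u+\beta$. The difficulty is that this coefficient can be negative.

Define
\[
H=\tfrac12K+p,\qquad D=\alpha+s+c(u+\beta).
\]
The pendulum energy $H$ is, up to a factor, the function used for Observer 2 in \cite{HMH}. Equations \eqref{du}--\eqref{ds} give
\begin{equation}\label{dHD}
H'=-(u+\beta)K,\qquad D'=K-cU .
\end{equation}

\begin{lem}\label{lem:S}
Every solution of \eqref{tilt} is defined and bounded for $\tau\ge0$. The set
\[
\mathcal S=\{D>0,\ U\ge-2\}
\]
is forward invariant and contains every compact invariant set.
\end{lem}
\begin{proof}
The vector $y=x+(\beta-\alpha)\bar\gamma$ satisfies
\[
y'=-\alpha y+e_3-\bar\gamma+\alpha(\beta-\alpha)\bar\gamma .
\]
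This is a stable linear system with bounded input, which proves the first claim.

If $D'\le0$, then $cu\ge K/\alpha$ by \eqref{dHD}, so that
\[
D\ge\alpha-\sqrt K+K/\alpha\ge3\alpha/4 .
\]
If $u'\le0$, then $U\ge K-p\ge-2$ by \eqref{du}. Thus $D$ increases wherever $D<3\alpha/4$, and $u$ increases wherever $U<-2$. This gives forward invariance. On a compact invariant set, $D'=0$ at a minimum point of $D$, and $u'=0$ at a minimum point of $u$. Such a set therefore lies in $\mathcal S$.
\end{proof}

We now construct the Lyapunov function.

\begin{lem}\label{lem:V}
At each state with $D>0$, the equation
\begin{equation}\label{defV}
VD+(u-V)_+^2=H+u_+^2
\end{equation}
has exactly one solution $V\ge0$. The function $V$ is of class $C^1$ and vanishes exactly where $H=0$. Moreover,
\[
H\le VD,\qquad \Delta\triangleq D-2(u-V)_+>0 .
\]
\end{lem}
\begin{proof}
Let $F(z)=zD+(u-z)_+^2-u_+^2-H$. This function is $C^1$ jointly in $z$ and the state. It is convex in $z$, with $F(0)=-H$ and $F(z)\to+\infty$ as $z\to+\infty$.

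If $H>0$, then $F$ has exactly one positive root $V$, and convexity gives $\Delta=F_z(V)\ge H/V>0$. If $H=0$, then $s=0$ and $c=2$. In that case $F_z(0)$ equals $D$ for $u\le0$ and $\alpha+2\beta$ for $u>0$. So $F_z(0)>0$, and $V=0$ is the only nonnegative root.

A root at which $F_z>0$ is the largest root of $F$, so the implicit function theorem shows that $V$ is $C^1$. Finally, $H\le VD$ because $(u-V)_+\le u_+$.
\end{proof}

The next lemma is the main step of the paper.

\begin{lem}\label{lem:dec}
On $\mathcal S$ one has $V'\le0$, and $V'<0$ wherever $Kpc>0$.
\end{lem}
\begin{proof}
Let $\mu=u_+-(u-V)_+=\min(u_+,V)$. Differentiating \eqref{defV} gives $\Delta V'=H'+2\mu u'-VD'$. By \eqref{du} and \eqref{dHD}, the quantity $W=-\Delta V'$ is
\begin{equation}\label{W}
W=(u+\beta)K-2\mu(K-p-U)+V(K-cU).
\end{equation}
We must show that $W\ge0$, with strict inequality when $Kpc>0$.

$\bullet$ \emph{Case $u\le0$.} Here $\mu=0$ and $VD=H$. By \eqref{young} with $\lambda=1$,
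\begin{align*}
(u+\beta)D&=U+\alpha\beta+(u+\beta)s+c(u+\beta)^2\\
&\ge U-Kp/4 .
\end{align*}
Using $p+c=2$, we obtain
\begin{align*}
DW&\ge K(U-Kp/4)+(K/2+p)(K-cU)\\
&=\tfrac14cK^2+pK(1+U/2)-pcU .
\end{align*}
The three terms are nonnegative because $-2\le U\le0$. The first is positive if $Kpc>0$.

$\bullet$ \emph{Case $u>0$ and $V\le u$.} Here $\mu=V$, and \eqref{W} becomes
\[
W=(u-V+\beta)K+Vp(2+U)\ge0 .
\]
If $p>0$, then $H>0$, hence $V>0$ and $W>0$.

$\bullet$ \emph{Case $0<u<V$ and $K\ge cU$.} Here $\mu=u$, and \eqref{W} becomes
\[
W=\beta K+(V-u)(K-cU)+up(2+U)\ge0 .
\]
Again $W>0$ if $p>0$.

$\bullet$ \emph{Case $0<u<V$ and $K<cU$.} Here $\mu=u$ and $VD=K/2+p+u^2$. Set
\[
Y=cU-K,\qquad Z=U-K/2,\qquad G=U-Kp/2 .
\]
Then $Y>0$, and $Z>0$ because $c\le2$. Equation \eqref{W} reads
\[
W=\beta K+2u(p+Z)-VY .
\]
By \eqref{young} with $\lambda=1/2$,
\[
uD\ge U+us+cu^2\ge G+cu^2/2 .
\]
Consequently
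\begin{align}
DW&\ge(2G+cu^2)(p+Z)-(K/2+p+u^2)Y\notag\\
&=u^2(cp+cZ-Y)+p(2G-Y)\notag\\
&\qquad+(2GZ-KY/2).\label{three}
\end{align}
Substituting $c=2-p$, one checks the identities
\begin{align*}
cZ-Y&=Kp/2\ge0,\\
2G-Y&=pZ+cK/2\ge0,\\
4G-cK&=p^2U+(2+p)Y>0 .
\end{align*}
The first two show that the first two terms of \eqref{three} are nonnegative. The first and third give
\[
2GZ-KY/2\ge Z(4G-cK)/2>0 .
\]
Hence $W>0$.
\end{proof}

\begin{propo}\label{pr:tilt}
Assume $k_1^v>0$, $k_1^r>0$ and $k_1^v+k_2^v\ge0$. Then:
\begin{enumerate}
\item Every solution $(\bar v,\bar\gamma)$ converges to one of the two equilibria $\mathcal E_+=(0,e_3)$ and $\mathcal E_-=(\frac{2g}{k_1^v}e_3,-e_3)$.
\item $\mathcal E_+$ is asymptotically stable. Its basin contains $\mathcal S\cap\{V<2/\alpha\}$, and in particular every state with $\bar v=0$ and $\bar\gamma\ne-e_3$.
\item The linearization at $\mathcal E_-$ has a positive eigenvalue.
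\end{enumerate}
\end{propo}
\begin{proof}
At an equilibrium $w=0$. Then \eqref{dw} gives $\bar\gamma=\pm e_3$, and \eqref{du} gives $U=-p$. These two points are $\mathcal E_\pm$. They satisfy $V(\mathcal E_+)=0$ and $V(\mathcal E_-)=2/\alpha$.

\emph{Bounded entire solutions.} By Lemma~\ref{lem:S}, the closure of a bounded entire orbit lies in $\mathcal S$. Suppose first that $V$ is constant along the orbit. Lemma~\ref{lem:dec} gives $Kpc\equiv0$, so $s\equiv0$ and $h$ is constant. If $pc>0$, then $K\equiv0$ and \eqref{ds} gives $s'=pc>0$, a contradiction. Hence $\bar\gamma\equiv\pm e_3$, $w\equiv0$ and $u'=-p-\alpha u$. The only solution of this equation that is bounded on $\mathbb R$ is constant. So the orbit is an equilibrium.

Along any other bounded entire solution, $V$ is therefore nonincreasing and not constant. The positive and negative limit sets are compact and invariant, and $V$ is constant on each, so they consist of equilibria. The value of $V$ is smaller on the positive limit set. Hence \emph{every bounded entire solution other than $\mathcal E_-$ tends to $\mathcal E_+$ as $\tau\to+\infty$.}

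\emph{Stability of $\mathcal E_+$.} Choose a neighborhood of $\mathcal E_+$ contained in $\mathcal S$, on which $D\le D_1$ for some constant $D_1$. As long as a solution stays there, Lemmas \ref{lem:V} and \ref{lem:dec} give $H(\tau)\le D_1V(0)$. Since $|K-p|\le2H$, equation \eqref{du} also gives
\[
|u(\tau)|\le|u(0)|+2D_1V(0)/\alpha .
\]
Both bounds tend to zero as the initial state tends to $\mathcal E_+$. This proves stability.

\emph{Convergence.} The positive limit set $L$ of any solution is nonempty, compact and invariant. If $L\ne\{\mathcal E_-\}$, it contains a bounded entire solution other than $\mathcal E_-$. Being closed, it then contains $\mathcal E_+$, and stability forces $L=\{\mathcal E_+\}$. This proves Property 1 and the asymptotic stability of $\mathcal E_+$.

A solution starting in $\mathcal S\cap\{V<2/\alpha\}$ remains there with $V$ nonincreasing, so it cannot tend to $\mathcal E_-$. If $\bar v=0$ and $p<2$, then $U=0$, $D=\alpha+c\beta$ and $V=p/D<2/\alpha$. Property 2 follows.

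Finally, the linearization of \eqref{dw} at $\mathcal E_-$ gives
\[
\bar\gamma_i''+(\beta-2/\alpha)\bar\gamma_i'-\bar\gamma_i=0,\qquad i=1,2 .
\]
The characteristic roots have product $-1$, so one of them is positive.
\end{proof}

\subsection{Stability Analysis for the Full Observer}
As in \cite{HMH}, the heading error is treated in cascade. The argument below does not require exponential convergence of $(\bar v,\bar\gamma)$, which is not available when $\beta=0$.

\begin{theo}\label{th:main}
Consider System \eqref{sys} and Observer \eqref{obs}--\eqref{innov} with arbitrary real gains. The following are equivalent:
\begin{enumerate}
\item[(a)] the equilibrium $(\bar v,\bar R)=(0,I)$ of \eqref{err} is locally asymptotically stable;
\item[(b)] it is almost globally asymptotically stable;
\item[(c)] the gains satisfy \eqref{new}.
\end{enumerate}
When they hold:
\begin{enumerate}
\item System \eqref{err} has exactly four equilibria, and every solution converges to one of them. The three equilibria other than $(0,I)$ are unstable.
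\item $(0,I)$ is locally exponentially stable if and only if $k_1^v+k_2^v>0$.
\item If $\hat v(0)=v(0)$ and $\hat\gamma(0)\ne-\gamma(0)$, then $\hat v-v\to0$ and $\hat\gamma-\gamma\to0$, whatever continuous signal replaces $m_{\mathcal B}$.
\end{enumerate}
\end{theo}
\begin{proof}
Clearly (b) implies (a). Set $\kappa=k_2^rm_1^2$.

\emph{(a) implies (c).} The circle $\mathcal C_+=\{(0,Q_\psi)\}$ is invariant, and $\dot\psi=-\kappa\sin\psi$ on it. The closed subsystem $(\bar v,\bar\gamma)$ has the linearization $\dot{\bar v}_3=-k_1^v\bar v_3$ and
\[
\dot{\bar v}_i=-(k_1^v+k_2^v)\bar v_i-g\bar\gamma_i,\quad \dot{\bar\gamma}_i=k_1^r\bar v_i\quad(i=1,2).
\]
So the characteristic polynomial of \eqref{err} at $(0,I)$ is
\begin{equation}\label{poly}
(\lambda+\kappa)(\lambda+k_1^v)\big(\lambda^2+(k_1^v+k_2^v)\lambda+gk_1^r\big)^2 .
\end{equation}
Stability excludes roots with positive real part. Hence $k_2^r$, $k_1^v$, $k_1^v+k_2^v$ and $k_1^r$ are nonnegative. If $k_2^r=0$, every point of $\mathcal C_+$ is an equilibrium. If $k_1^v=0$, every point $(ze_3,I)$ is an equilibrium. If $k_1^r=0$, then $\bar\gamma$ is constant. Each of these cases contradicts (a).

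\emph{(c) implies (b).} By Proposition~\ref{pr:tilt}, every solution approaches $\mathcal C_+$ or the invariant circle
\[
\mathcal C_-=\big\{\big(\tfrac{2g}{k_1^v}e_3,\ Q_\psi\diag(1,-1,-1)\big)\big\}.
\]
On $\mathcal C_-$, \eqref{err} again gives $\dot\psi=-\kappa\sin\psi$. The equilibria are therefore the four points of $\mathcal C_\pm$ with $\psi\in\{0,\pi\}$.

The function $f=e_1^T\bar Re_1\in[-1,1]$ equals $\cos\psi$ on both circles. Hence
\[
\dot f=\kappa(1-f^2)+\epsilon(\bar v,\bar R),
\]
where $\epsilon$ is continuous and vanishes on $\mathcal C_+\cup\mathcal C_-$. For $\delta\in(0,1)$,
\begin{equation}\label{band}
|f|\le1-\delta,\ \ |\epsilon|\le\kappa\delta/2\ \Longrightarrow\ \dot f\ge\kappa\delta/2 .
\end{equation}
Along each solution $\epsilon\to0$. By \eqref{band}, $f$ eventually remains in $[-1,-1+\delta)$ or in $(1-\delta,1]$. As $\delta$ is arbitrary, $f\to\pm1$. Thus $\bar Re_1$ and $\bar Re_3$ both converge, and the solution tends to one of the four equilibria.

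Fix $\delta$. If the initial state is close enough to $(0,I)$, the stability of $\mathcal E_+$ ensures $|\epsilon|\le\kappa\delta/2$ for all $t\ge0$. Then \eqref{band} keeps $f>1-\delta$. So $(0,I)$ is stable. It is asymptotically stable, because nearby solutions cannot tend to another equilibrium.

Each of the other three equilibria has a positive eigenvalue. On $\mathcal C_+$ this eigenvalue is $\kappa$, and on $\mathcal C_-$ it comes from Proposition~\ref{pr:tilt}. We apply the center-stable manifold theorem \cite[Thm.~III.7]{Shub} to the time-one map. It states that the points whose forward orbit stays in a small neighborhood of such an equilibrium lie in a $C^1$ submanifold of positive codimension. Every point attracted by the equilibrium is mapped into this submanifold by some iterate of the time-one map, which is a local diffeomorphism. These points thus lie in a countable union of null sets. This proves (b) and Property 1.

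An equilibrium of a smooth system is locally exponentially stable exactly when its linearization is Hurwitz, so Property 2 follows from \eqref{poly}. For Property 3, note that the magnetic term of $\sigma_R$ is parallel to $\hat\gamma$ and does not affect $(\hat v,\hat\gamma)$. Proposition~\ref{pr:tilt} then applies.
\end{proof}

\smallskip
\noindent{\bf Remarks:}

1) In the plane $(\alpha,\beta)$, condition \eqref{old1} is $\alpha(\beta-\alpha)\ge1$, and \eqref{old2} is the half-line $\alpha=\beta\ge1$. The exact region is the whole quadrant $\alpha>0$, $\beta\ge0$. In particular, the one-step tilt estimator of \cite{BBC,BBCC} needs no condition beyond positivity of its gains.

2) The poles in \eqref{poly} can be assigned freely. Let $\lambda_\psi,\lambda_v,a_1,a_0$ be positive, and take
\[
k_2^r=\frac{\lambda_\psi}{m_1^2},\quad k_1^v=\lambda_v,\quad k_2^v=a_1-\lambda_v,\quad k_1^r=\frac{a_0}{g}.
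\]
The poles are then $-\lambda_\psi$, $-\lambda_v$ and the roots of $\lambda^2+a_1\lambda+a_0$, and stability is almost global. The quadratic term of Observer 2 was introduced in \cite{HMH} to gain freedom in the choice of poles. It is not needed for that purpose.

3) When $k_1^v+k_2^v=0$, the computation in \cite[Prop.~2]{HMH} shows that Observer 2 conserves $H$. It is then not asymptotically stable, whereas Observer 1 is.

\subsection{Direction-Dependent Gains}
The observer of \cite{BMR} allows matrix gains, so the two horizontal axes can be tuned separately. It is natural to ask whether local stability still implies almost global stability. Consider \eqref{obs} with
\begin{equation}\label{innov2}
\left\{\begin{aligned}
\sigma_v&=\hat R^TN\hat R\tilde v\\
\sigma_R&=(\hat R^TM\hat R\tilde v)\times\hat\gamma+k_2^r\big((m_{\mathcal B}\times\hat m_{\mathcal B})^T\hat\gamma\big)\hat\gamma ,
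\end{aligned}\right.
\end{equation}
where $N=\diag(n_1,n_2,n_3)$ and $M=\diag(r_1,r_2,0)$. Observer 1 is the case $n_1=n_2=k_1^v+k_2^v$, $n_3=k_1^v$, $r_1=r_2=k_1^r$.

Put $\xi=\hat R\tilde v$, $E=\bar R^T$, $d=Ee_3$ and $q=Em$. The error dynamics are
\begin{equation}\label{err2}
\left\{\begin{aligned}
\dot\xi&=\Omega\times\xi+g(d-e_3)-N\xi,\qquad \dot E=\Omega_\times E,\\
\Omega&=(r_2\xi_2,\ -r_1\xi_1,\ -k_2^rm_1q_2)^T .
\end{aligned}\right.
\end{equation}
At $(0,I)$ the characteristic polynomial is
\[
(\lambda+k_2^rm_1^2)(\lambda+n_3)\prod_{i=1,2}(\lambda^2+n_i\lambda+gr_i),
\]
which is Hurwitz for all positive gains. The next theorem shows that neither $r_1=r_2$ nor $n_1=n_2$ can be dropped, even if the other equality is kept.

\begin{theo}\label{th:cycle}
Assume $m_3\ne0$. Fix positive $n_2,n_3,k_2^r$, and let
\[
r^*=\frac{n_2n_3}{g(1-m_1)} .
\]
There is $\eta>0$ such that, for every $r_2\in(r^*,r^*+\eta)$, System \eqref{err2} has a nonconstant, orbitally asymptotically stable periodic solution in each of the following cases:
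\begin{enumerate}
\item $n_1>0$ is arbitrary and $r_1>0$ is small enough;
\item $r_1>0$ is arbitrary and $n_1$ is large enough.
\end{enumerate}
In these cases $(0,I)$ is locally exponentially stable, but a nonempty open set of initial errors does not converge to it.
\end{theo}
\begin{proof}
\emph{An invariant manifold.} First take $r_1=0$ and $n_1>0$. From $\dot q=\Omega\times q$,
\begin{equation}\label{dq}
\dot q_2=-k_2^rm_1q_1q_2-r_2\xi_2q_3,\qquad \dot q_3=r_2\xi_2q_2 .
\end{equation}
Since $d^Tq=m_3$, the three-dimensional manifold
\[
\mathcal M=\{q=e_1,\ \xi_1=gm_3/n_1\}
\]
is invariant. On it $\Omega=r_2\xi_2e_1$, and we may write $d=(m_3,\,m_1\sin\theta,\,m_1\cos\theta)^T$. Then
\begin{align*}
\dot\theta&=-r_2\xi_2,\\
\dot\xi_2&=-r_2\xi_2\xi_3+gm_1\sin\theta-n_2\xi_2,\\
\dot\xi_3&=r_2\xi_2^2+g(m_1\cos\theta-1)-n_3\xi_3 .
\end{align*}
For this proof, redefine $\varpi=\sqrt{gm_1r_2}$, $\tau=\varpi t$ and
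\begin{gather*}
w=-\frac{r_2\xi_2}{\varpi},\qquad u=\frac{r_2}{\varpi}\Big(\xi_3+\frac{g(1-m_1)}{n_3}\Big),\\
\alpha=\frac{n_3}{\varpi},\qquad \beta=\frac{n_2}{\varpi}\Big(1-\frac{r_2}{r^*}\Big).
\end{gather*}
The motion on $\mathcal M$ becomes
\begin{equation}\label{planar}
\left\{\begin{aligned}
\theta'&=w,\qquad w'=-\sin\theta-(u+\beta)w,\\
u'&=w^2-(1-\cos\theta)-\alpha u .
\end{aligned}\right.
\end{equation}
This is the planar case of \eqref{tilt}, except that $\beta$ is now negative when $r_2>r^*$.

\emph{A periodic orbit in $\mathcal M$.} The eigenvalues of \eqref{planar} at the origin are $-\alpha$ and the roots of $\lambda^2+\beta\lambda+1$. The latter cross the imaginary axis from left to right, with nonzero speed, as $r_2$ increases through $r^*$.

At $r_2=r^*$ the center manifold is $u=\Phi(\theta,w)+O(3)$, where $O(j)$ denotes terms of order at least $j$ in $(\theta,w)$. The quadratic form $\Phi$ solves $w\Phi_\theta-\theta\Phi_w+\alpha\Phi=w^2-\theta^2/2$, so
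\[
\Phi=\frac{\theta^2+w^2}{4\alpha}+\frac{3}{4+\alpha^2}\Big(\frac\alpha4(w^2-\theta^2)+\theta w\Big).
\]
On the center manifold, $\theta'=w$ and
\[
w'=-\theta+\theta^3/6-\Phi w+O(4).
\]
There are no quadratic terms. The first Lyapunov coefficient is therefore a positive multiple of the mean of $w(\theta^3/6-\Phi w)$ over the unit circle. This mean equals
\[
-\frac1{8\alpha}-\frac{3\alpha}{16(4+\alpha^2)}<0 .
\]
By the Hopf bifurcation theorem \cite[Sec.~3.4]{GH}, there is $\eta>0$ such that, for $r_2\in(r^*,r^*+\eta)$, System \eqref{planar} has a nonconstant periodic orbit $\Gamma$ whose two nontrivial Floquet multipliers have modulus less than one. Along $\Gamma$, $\xi_2\not\equiv0$.

\emph{Transverse stability.} Use $q_2$, $q_3$ and $\zeta=\xi_1-gm_3/n_1$ as coordinates transverse to $\mathcal M$. Along $\Gamma$, the linearization for $(q_2,q_3)$ is \eqref{dq} with $q_1=1$ and $\xi_2(t)$ periodic. It satisfies
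\[
\tfrac{d}{dt}(q_2^2+q_3^2)=-2k_2^rm_1q_2^2 .
\]
If $q_2$ vanishes over a whole period, then $q_3$ is constant and $\xi_2q_3\equiv0$, so $q_3=0$. The norm of every nonzero solution thus decreases strictly over a period, and both multipliers have modulus less than one.

The remaining linearized equation is $\dot\zeta=-n_1\zeta$ plus terms linear in $(q_2,q_3)$. The variational system is block triangular, so all five nontrivial multipliers of $\Gamma$ lie in the open unit disc.

\emph{Case 1.} The orbit $\Gamma$ is a hyperbolic attracting fixed point of a Poincar\'e map that depends smoothly on $r_1$. By the implicit function theorem, it persists and remains attracting for small $r_1>0$.

\emph{Case 2.} Fix $r_1>0$ and put $\varepsilon=1/n_1$. Then
\[
\varepsilon\dot\xi_1=-\xi_1+\varepsilon\,e_1^T(\Omega\times\xi+gd),
\]
and the other equations do not involve $\varepsilon$. Consider the reduced system in $(\xi_2,\xi_3,E)$ obtained by setting $\xi_1=0$. It satisfies \eqref{dq}, and its restriction to $\{q=e_1\}$ is \eqref{planar}. By the preceding steps it has a hyperbolic attracting periodic orbit.

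Fenichel's theorem \cite{Fen} states that, for small $\varepsilon>0$, a compact neighborhood of this orbit in $\{\xi_1=0\}$ perturbs to an exponentially attracting, locally invariant manifold, on which the vector field is $C^1$-close to the reduced one. The periodic orbit persists on this manifold and is attracting for the full system.

In both cases the basin of the periodic orbit is the required open set.
\end{proof}

\section{Conclusion}
The gain region of Observer 1 is now known exactly. The observer is almost globally asymptotically stable whenever it is locally asymptotically stable, that is, under \eqref{new}. It can therefore be tuned from its linearization alone, with no added term or state. This conclusion depends on treating the two horizontal directions alike. For direction-dependent gains we have shown that it can fail, and the exact stability region of that larger family remains open.

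\begin{thebibliography}{99}

\bibitem{BBC}
M.~Benallegue, A.~Benallegue, and Y.~Chitour.
Tilt estimator for 3D non-rigid pendulum based on a tri-axial accelerometer and gyrometer.
In {\em IEEE-RAS Int. Conf. on Humanoid Robotics}, 2017. arXiv:1810.13168.

\bibitem{BBCC}
M.~Benallegue, A.~Benallegue, R.~Cisneros, and Y.~Chitour.
Velocity-aided IMU-based attitude estimation.
arXiv:2002.10205, 2020.

\bibitem{BMR}
S.~Bonnabel, P.~Martin, and P.~Rouchon.
Symmetry-preserving observers.
{\em IEEE Trans. on Automatic Control}, 53(11):2514--2526, 2008.

\bibitem{Fen}
N.~Fenichel.
Geometric singular perturbation theory for ordinary differential equations.
{\em J. Differential Equations}, 31(1):53--98, 1979.

\bibitem{GH}
J.~Guckenheimer and P.~Holmes.
{\em Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields}.
Springer, 1983.

\bibitem{HMH}
M.-D. Hua, P.~Martin, and T.~Hamel.
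Velocity-aided attitude estimation for accelerated rigid bodies.
arXiv:1411.3953, 2014.

\bibitem{HMH16}
M.-D. Hua, P.~Martin, and T.~Hamel.
Stability analysis of velocity-aided attitude observers for accelerated vehicles.
{\em Automatica}, 63:11--15, 2016.

\bibitem{MSHH}
P.~Martin, I.~Sarras, M.-D. Hua, and T.~Hamel.
A global exponential observer for velocity-aided attitude estimation.
arXiv:1608.07450, 2016.

\bibitem{TBH}
M.~Nyoba Tchonkeu, S.~Berkane, and T.~Hamel.
Pitot-aided attitude and air velocity estimation with almost global asymptotic stability guarantees.
arXiv:2602.08273, 2026.

\bibitem{Shub}
M.~Shub.
{\em Global Stability of Dynamical Systems}.
Springer, 1987.

\bibitem{vGHM}
P.~van Goor, T.~Hamel, and R.~Mahony.
Constructive equivariant observer design for inertial velocity-aided attitude.
{\em IFAC-PapersOnLine}, 56(1):349--354, 2023.

\bibitem{WT}
M.~Wang and A.~Tayebi.
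Nonlinear attitude estimation using intermittent linear velocity and vector measurements.
arXiv:2109.10872, 2021.

\end{thebibliography}

\end{document}
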